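\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A pathwise approach to local times of stochastic differential
equations driven by fractional Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lou and Ouyang on local times of
elliptic stochastic differential equations driven by a $d$-dimensional
fractional Brownian motion with Hurst parameter $H$. The proof uses no
Malliavin calculus and no information about the law of the solution. One
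deterministic inequality yields existence, joint continuity and H\"older
continuity in time of every order below the sharp exponent $1-dH$. It applies
whenever $dH<1$, and up to time zero.
\end{abstract}

\section{Introduction}
Let $X$ solve the stochastic differential equation (SDE)
\begin{equation}\label{sde}
X_t=x_0+\int_0^tV_0(X_s)\,ds+\sum_{i=1}^d\int_0^tV_i(X_s)\,dB^i_s,
\qquad t\in[0,T],
\end{equation}
in $\R^d$, driven by a $d$-dimensional fractional Brownian motion $B$ of index
$H\in(1/4,1)$. The integrals are Young integrals if $H>1/2$ and rough integrals
otherwise (Stratonovich integrals if $H=1/2$). The vector fields are smooth and
bounded together with all their derivatives. They are also uniformly elliptic,
which means that the $d\times d$ matrix $V=(V_1,\dots,V_d)$ is everywhere
invertible and $V^{-1}$ is bounded.

The local time of $B$ itself is classical \cite{Berman,Pitt,GH}. Lou and Ouyang
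\cite{LO} proved that $X$ has a local time when $dH<1$, and found its H\"older
exponent in time when $d=1$ and $H<1/2$. Their proof estimates the joint density
of $(X_{t_1},\dots,X_{t_n})$ and its derivatives. Sottinen, S\"onmez and
Viitasaari \cite{SSV} estimated characteristic functions instead, and extended
the regularity results, away from time zero, to all $dH<1$; see also \cite{HTV}.
Both proofs rest on the Malliavin calculus estimates of \cite{BNOT}. When $d=1$
one can also pass to additive noise by the Lamperti transform, and then use
Girsanov's theorem \cite{NO} or stochastic sewing \cite{BLM}. That reduction is
not available for general vector fields when $d\ge2$.

Our approach is to compare the path of $X$ directly with the path of $B$. On a
short time interval, $X$ is close to an invertible affine image of $B$. We deduce
that two successive mollifications of the occupation measure of $X$ satisfy
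\[
\|f_{n+1}-f_n\|_\infty\le C\,2^{-\eta n}\,\|f_n\|_\infty
\]
for some $\eta>0$ (Theorem \ref{key} below). Hence the $f_n$ converge uniformly,
and their limit, the local time, is at most a constant times $\|f_0\|_\infty$.
The trivial bound on $f_0$ already gives the right exponent.

For $a\in[0,T)$, write $L^a(t,\cdot)$ for the occupation density of $X$ on
$[a,t]$, and put $L=L^0$. As in \cite{LO}, the pathwise H\"older exponent is
\begin{equation}\label{exponent}
\alpha(t)=\sup\Big\{\alpha>0:\ \limsup_{\delta\downarrow0}\,\sup_{x\in\R^d}
\frac{L^a(t+\delta,x)-L^a(t,x)}{\delta^\alpha}=0\Big\}.
\end{equation}
(At $t=T$ one either solves \eqref{sde} on a longer interval or uses increments
to the left. The proof covers both conventions.)

\begin{theorem}\label{main}
Suppose that $dH<1$. The following statements hold on one event of probability
one.
\begin{itemize}
\item[(1)] The local time $L(t,x)$ of $X$ exists for every $t\in[0,T]$.
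\item[(2)] For every $a\in[0,T)$, $L^a(t,x)$ has a version that is jointly
continuous on $[a,T]\times\R^d$. This version is H\"older continuous in $t$ of
every order $\beta<1-dH$, uniformly in $x$, and
\[
\alpha(t)=1-dH\qquad\text{for all }t\in[a,T].
\]
\end{itemize}
\end{theorem}

Theorem 1.1 of \cite{LO} consists of (1) and the case $d=1$, $H<1/2$, $a>0$ of
(2). We do not recover the moment bounds and logarithmic moduli of \cite{SSV},
which go beyond that theorem. The results we quote are the Euler expansion of a
solution of \eqref{sde}, the moving average representation of $B$, and
Kolmogorov's criterion. The one classical property of the local time of $B$ that
we need is proved in full.

Let us say where the ideas come from. Freezing the coefficient and balancing the
error against the smoothing effect of the noise is the method of Fournier and
Printems \cite{FP} and Debussche and Romito \cite{DR} for the law at a fixed
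time. For occupation measures, the closest results we know are the deterministic
theorems on additive perturbations of an irregular path, due to Catellier and
Gubinelli \cite{CG}, Galeati and Gubinelli \cite[Section 5.4]{GG}, and Romito and
Tolomeo \cite[Section 3]{RT}. The last of these also freezes the perturbation
along refining partitions and sums a telescoping series. These results require a
Young-type condition on the exponents. A related question for Brownian motion on
H\"older curves is studied in \cite{BB}. The step we add is to count only the
intervals on which $X$ is near the given point, and to bound their number by
$\|f_n\|_\infty$ itself. With this count, any freezing error of order higher than
$H$ is small enough.

Section 2 collects the facts about $B$ and $X$ and proves the key inequality.
Part (1) of Theorem \ref{main} is derived in Section 3, and part (2) in
Section 4.

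\section{SDEs driven by fractional Brownian motions}
By an interval we mean a closed subinterval $I$ of $[0,T]$ of length $|I|>0$. The
occupation measure of a path $Y$ on $I$ is the image of Lebesgue measure on $I$
under $Y$, and an occupation density is a Lebesgue density of this measure. We
write $D(x,r)$ for the closed ball of center $x$ and radius $r$, and
$[f]_\nu=\sup_{z\ne z'}|f(z)-f(z')|/|z-z'|^\nu$. Constants $c,C>0$ may change
from line to line.

From now on $dH<1$, and we fix two numbers $\nu\in(0,1)$ and $\theta$ with
\[
(d+2\nu)H<1,\qquad H<\theta<\min(2H,1).
\]

\subsection{Local time of the driving path}
The next proposition concerns $B$ alone. The result and its Fourier proof go back
to Berman \cite{Berman} and Pitt \cite{Pitt}; see also \cite{GH}.

\begin{proposition}\label{fbm}
Almost surely, $B$ has a continuous occupation density $\ell(I,\cdot)$ on every
interval $I$, and for each $\epsilon>0$ there is a finite random constant $C$
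such that
\begin{equation}\label{ell}
[\ell(I,\cdot)]_\nu\le C\,|I|^{1-(d+\nu)H-\epsilon}
\qquad\text{for all intervals }I.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: local nondeterminism.} Let $0=t_0<t_1<\dots<t_p$ and
$\tau_j=t_j-t_{j-1}$. We claim that for $u_1,\dots,u_p\in\R^d$,
\begin{equation}\label{lnd}
\Var\Big(\sum_{j=1}^pu_j\cdot(B_{t_j}-B_{t_{j-1}})\Big)
\ge c_p\sum_{j=1}^p|u_j|^2\tau_j^{2H}.
\end{equation}
The coordinates of $B$ are independent, so we may take $d=1$. By \cite{MVN}, $B$
can be realized from a two-sided Brownian motion $W$ as
\[
B_t=c_H\int_{-\infty}^t\big[(t-v)_+^{H-1/2}-(-v)_+^{H-1/2}\big]\,dW_v.
\]
For $t=t_j$, the part of this integral over $[t_{j-1},t_j]$ has variance
$c\,\tau_j^{2H}$ and is independent of the increments of $W$ before $t_{j-1}$. So
each normalized increment $\tau_j^{-H}(B_{t_j}-B_{t_{j-1}})$ has conditional
variance at least $c$ given the earlier ones. The determinant of their covariance
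matrix is the product of these conditional variances, hence at least $c^p$. The
trace is $p$, so the least eigenvalue is at least $c^p/p^{p-1}$. This proves
\eqref{lnd}.

\medskip\noindent\emph{Step 2: moments.} Let $\sigma\in(\nu,1)$ satisfy
$(d+2\sigma)H<1$, let $p$ be even, and let $g$ be a real Schwartz function with
$|\hat g(\xi)|\le M|\xi|^\sigma$. We show that
\begin{equation}\label{moment}
\E\Big(\int_Ig(B_t)\,dt\Big)^p\le CM^p\,|I|^{p(1-(d+\sigma)H)},
\end{equation}
with $C$ independent of $g$ and $I$. Apply Fourier inversion to each factor
$g(B_{t_j})$, and substitute $\xi_j=u_j-u_{j+1}$ with $u_{p+1}=0$. By
\eqref{lnd},
\[
\Big|\E\prod_{j=1}^pg(B_{t_j})\Big|\le M^p\int_{\R^{dp}}\prod_{j=1}^p
\big(|u_j|^\sigma+|u_{j+1}|^\sigma\big)\,e^{-c_p|u_j|^2\tau_j^{2H}/2}\,du.
\]
Expanding the brackets gives at most $2^p$ monomials
$\prod_j|u_j|^{\sigma k_j}$, with $k_j\in\{0,1,2\}$ and $\sum_jk_j=p$. By
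scaling, each contributes $CM^p\prod_j\tau_j^{-(d+\sigma k_j)H}$. Now integrate
over $t_1<\dots<t_p$ in $I$ and multiply by $p!$. We may replace $\tau_1$ by
$t_1-\min I\le\tau_1$, after which every $\tau_j$ lies in $[0,|I|]$. Since
$(d+\sigma k_j)H<1$, we obtain \eqref{moment}.

\medskip\noindent\emph{Step 3: almost sure bounds.} We use Kolmogorov's criterion
in the following form \cite[Theorem I.2.1 and its proof]{RY}. If a continuous
random field $Y$ on a bounded box in $\R^m$ satisfies
$\E|Y_z-Y_{z'}|^p\le K|z-z'|^{\sigma p}$, and $\nu<\sigma-m/p$, then
$\E[Y]_\nu^p\le CK$, with $C$ independent of $Y$ and $K$.

We may assume that $\lambda=1-(d+\nu)H-\epsilon$ is positive. Take $\sigma$ close
to $\nu$ and then $p$ large, so that
\[
p(1-(d+\sigma)H)\ge p\lambda+2\qquad\text{and}\qquad\nu<\sigma-(d+1)/p.
\]
Let $q_\rho$ be the centered Gaussian density with covariance
$\rho^2\mathrm{Id}$, and set
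\[
\Lambda_I(z)=\int_Iq_\rho(B_t-x)\,dt,\qquad z=(x,\rho)\in[-R,R]^d\times(0,1].
\]
The Fourier transform $e^{-i\xi\cdot x-\rho^2|\xi|^2/2}$ of $q_\rho(\cdot-x)$ is
bounded by $1$ and is $2|\xi|$-Lipschitz in $z$. So \eqref{moment} applies to
$\Lambda_I(z)-\Lambda_I(z')$ with $M=2|z-z'|^\sigma$, and Kolmogorov's criterion
gives
\[
\E\big(|I|^{-\lambda}[\Lambda_I]_\nu\big)^p\le C|I|^2.
\]
The right side is summable over the dyadic subintervals of $[0,T]$. Hence, almost
surely, $[\Lambda_I]_\nu\le C|I|^\lambda$ for all dyadic $I$. The bound extends
to every interval, because $\Lambda_I$ is additive in $I$ and every interval is,
up to its endpoints, a union of non-overlapping dyadic intervals with at most two
of each length.

Let $R$ and $1/\epsilon$ run through large integers. Almost surely, for every
$I$, the functions $\Lambda_I(\cdot,\rho)$ then converge locally uniformly as
$\rho\downarrow0$. They are mollifications of the occupation measure, so the
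limit $\ell(I,\cdot)$ is a continuous occupation density. It vanishes off the
range of $B$, and any $R>\sup_{t\le T}|B_t|$ gives \eqref{ell}.
\end{proof}

\subsection{The solution and the occupation estimate}
Equation \eqref{sde} enters the proof only through the following lemma.

\begin{lemma}\label{euler}
Almost surely, $X$ is $\gamma$-H\"older continuous for every $\gamma<H$, and
there is a finite random constant $C$ such that
\begin{equation}\label{freeze}
|X_t-X_s-V(X_s)(B_t-B_s)|\le C|t-s|^\theta,\qquad 0\le s\le t\le T.
\end{equation}
\end{lemma}

\begin{proof}
Take $\gamma\in(1/4,H)$ arbitrarily close to $H$, with $2\gamma\ge\theta$. Put
$N=\lfloor1/\gamma\rfloor$ and $B^0_t=t$. The construction of the solution
\cite[Chapters 10 and 15]{FV} gives, almost surely and uniformly in $s\le t$, the
Euler expansion
\[
X_t-X_s=\sum_{k=1}^N\ \sum_{0\le i_1,\dots,i_k\le d}
(V_{i_1}\cdots V_{i_k}\mathrm{Id})(X_s)\,\mathbf B^{i_1\dots i_k}_{s,t}
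+O(|t-s|^{(N+1)\gamma}).
\]
Here $\mathbf B^i_{s,t}=B^i_t-B^i_s$, and the iterated integrals
$\mathbf B^{i_1\dots i_k}_{s,t}$ are $O(|t-s|^{k\gamma})$. (The Young case is
$N=1$.) The drift term is $O(|t-s|)$, while the terms with $k\ge2$ and the
remainder are $O(|t-s|^{2\gamma})$. Both claims follow.
\end{proof}

The rest of the paper is deterministic. We fix a sample point at which
Proposition \ref{fbm} and Lemma \ref{euler} hold. Constants may depend on this
sample point, on $T$ and on the exponents chosen. They never depend on an
interval, a point $x$ or an index $n$.

Let $\phi$ be a smooth probability density supported in $D(0,2)$ and strictly
positive on $D(0,1)$, and put $\phi_r=r^{-d}\phi(\cdot/r)$. Given
$\kappa\in(H,\theta)$ and an interval $J$, define for $n\ge0$
\begin{equation}\label{fn}
h_n=2^{-n}|J|,\qquad r_n=h_n^\kappa,\qquad
f_n(x)=\int_J\phi_{r_n}(X_t-x)\,dt.
\end{equation}
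For small $h_n$, the radius $r_n$ is much larger than the error $h_n^\theta$ in
\eqref{freeze}, and much smaller than the typical increment $h_n^H$ of $B$.

\begin{theorem}\label{key}
For each $\kappa\in(H,\theta)$ there are $\eta>0$ and $C<\infty$ such that, for
all intervals $J$ and all $n\ge0$,
\[
\|f_{n+1}-f_n\|_\infty\le C\,h_n^\eta\,\|f_n\|_\infty.
\]
\end{theorem}

\begin{proof}
Write $h=h_n$ and $r=r_n$, and let $\mu$ be the occupation measure of $X$ on $J$.
Since $\phi_r\ge cr^{-d}$ on $D(0,r)$, every ball of radius $r$ has $\mu$-measure
at most $Cr^d\|f_n\|_\infty$. A ball of radius $R$ is covered by $C(1+R/r)^d$
such balls. Therefore
\begin{equation}\label{ball}
\mu(D(x,R))\le C(r+R)^d\,\|f_n\|_\infty,\qquad x\in\R^d,\ R>0.
\end{equation}
Fix $x$. We have $f_{n+1}(x)-f_n(x)=\int_J\psi(X_t-x)\,dt$, where
$\psi=\phi_{r_{n+1}}-\phi_{r_n}$ is supported in $D(0,2r)$ and satisfies
\[
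\int\psi=0,\qquad\int|\psi|\le2,\qquad|\nabla\psi|\le Cr^{-d-1}.
\]
Cut $J$ into $2^n$ intervals $I=[s,s+h]$, and on each of them set
\[
Z_t=X_s+V(X_s)(B_t-B_s),\qquad s\le t<s+h.
\]

\medskip\noindent\emph{Step 1: replacing $X$ by $Z$.} By \eqref{freeze},
$|X_t-Z_t|\le Ch^\theta\le Cr$. So $\psi(X_t-x)$ and $\psi(Z_t-x)$ both vanish
unless $X_t\in D(x,Cr)$. By \eqref{ball},
\begin{equation}\label{error}
\int_J|\psi(X_t-x)-\psi(Z_t-x)|\,dt
\le Cr^{-d-1}h^\theta\,\mu(D(x,Cr))\le Ch^{\theta-\kappa}\|f_n\|_\infty.
\end{equation}

\medskip\noindent\emph{Step 2: the contribution of one interval.} Fix
$\epsilon>0$ with $(d+1)\epsilon<\nu(\kappa-H)$. For $I=[s,s+h]$, put
$A=V(X_s)^{-1}$ and $y=B_s+A(x-X_s)$, so that $Z_t-x=A^{-1}(B_t-y)$ for
$s\le t<s+h$. The definition of $\ell$, a linear change of variables and
$\int\psi=0$ give
\[
\int_I\psi(Z_t-x)\,dt
=|\det A|\int_{\R^d}\psi(z)\,\big(\ell(I,y+Az)-\ell(I,y)\big)\,dz.
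\]
By ellipticity $A$ is bounded, so \eqref{ell} yields
\begin{equation}\label{one}
\Big|\int_I\psi(Z_t-x)\,dt\Big|\le Cr^\nu h^{1-(d+\nu)H-\epsilon}
=Ch^{1-dH+\nu(\kappa-H)-\epsilon}.
\end{equation}

\medskip\noindent\emph{Step 3: the number of contributing intervals.} If the
integral in \eqref{one} is nonzero, then $X$ visits $D(x,Cr)$ during $I$, by
Step 1. Since $X$ is $(H-\epsilon)$-H\"older continuous and
$r\le Ch^{H-\epsilon}$, it then stays in $D(x,Ch^{H-\epsilon})$ throughout $I$.
Each such interval thus gives mass $h$ to this ball. By \eqref{ball}, the number
of such intervals is at most
\begin{equation}\label{count}
h^{-1}\mu\big(D(x,Ch^{H-\epsilon})\big)\le Ch^{dH-d\epsilon-1}\|f_n\|_\infty.
\end{equation}
Multiplying \eqref{one} by \eqref{count} and adding \eqref{error}, we get
\[
|f_{n+1}(x)-f_n(x)|\le
C\big(h^{\nu(\kappa-H)-(d+1)\epsilon}+h^{\theta-\kappa}\big)\|f_n\|_\infty.
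\]
Both exponents are positive, and we let $\eta$ be the smaller one.
\end{proof}

\section{Existence of local time}
Iterating Theorem \ref{key} gives part (1) of Theorem \ref{main}, together with
the bound needed for part (2).

\begin{theorem}\label{existence}
The path $X$ has a continuous occupation density $L(J,\cdot)$ on every interval
$J$. For each $\kappa\in(H,\theta)$ there is $C<\infty$ such that
\begin{equation}\label{upper}
\|L(J,\cdot)\|_\infty\le C|J|^{1-d\kappa}\qquad\text{for all intervals }J.
\end{equation}
\end{theorem}

\begin{proof}
Theorem \ref{key} gives $\|f_{n+1}\|_\infty\le(1+Ch_n^\eta)\|f_n\|_\infty$, and
$\sum_nh_n^\eta\le T^\eta/(1-2^{-\eta})$. Hence
\[
\sup_n\|f_n\|_\infty\le C\|f_0\|_\infty\le C|J|\,r_0^{-d}=C|J|^{1-d\kappa}.
\]
By Theorem \ref{key} again, $\sum_n\|f_{n+1}-f_n\|_\infty<\infty$. So $f_n$
converges uniformly to a continuous function $L(J,\cdot)$ satisfying
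\eqref{upper}. For every continuous $g$ with compact support, \eqref{fn} gives
\[
\int_{\R^d}g(x)L(J,x)\,dx=\lim_{n\to\infty}\int_{\R^d}g(x)f_n(x)\,dx
=\int_Jg(X_t)\,dt.
\]
Thus $L(J,\cdot)$ is an occupation density. A continuous density is unique, so it
does not depend on $\kappa$.
\end{proof}

As the almost sure limit of $f_n(x)$, each $L(J,x)$ is a random variable.

\section{Regularity of local time}
We work with the version $L^a(t,x)=L([a,t],x)$, where $L^a(a,x)=0$. By uniqueness
of continuous densities,
\begin{equation}\label{additive}
L^a(t,x)-L^a(s,x)=L([s,t],x),\qquad a\le s<t\le T,\ x\in\R^d.
\end{equation}
The next two theorems make up part (2) of Theorem \ref{main}.

\begin{theorem}\label{holder}
The function $L^a$ is jointly continuous on $[a,T]\times\R^d$. For each
$\beta\in(0,1-dH)$ there is $C<\infty$ such that
\[
\sup_{x\in\R^d}|L^a(t,x)-L^a(s,x)|\le C|t-s|^\beta,\qquad s,t\in[a,T].
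\]
\end{theorem}

\begin{proof}
The estimate follows from \eqref{additive} and \eqref{upper}, with $\kappa$ so
close to $H$ that $1-d\kappa\ge\beta$. Since each $L^a(t,\cdot)$ is continuous,
the estimate implies joint continuity.
\end{proof}

The exponent is sharp by the usual comparison of the local time with the size of
the range, which is due to Berman and is also used in \cite{LO}.

\begin{theorem}
We have $\alpha(t)=1-dH$ for all $t\in[a,T]$.
\end{theorem}

\begin{proof}
Theorem \ref{holder} gives $\alpha(t)\ge1-dH$. Let $0<\gamma<H$. For any interval
$J$, the function $L(J,\cdot)$ has integral $|J|$ and vanishes outside $X(J)$,
which lies in a ball of radius $C|J|^\gamma$. Hence
\[
\|L(J,\cdot)\|_\infty\ge c\,|J|^{1-d\gamma}.
\]
Given $\alpha>1-dH$, choose $\gamma$ with $1-d\gamma<\alpha$. By
\eqref{additive}, the supremum over $x$ in \eqref{exponent} then tends to
infinity as $\delta\downarrow0$, for every $t$. So $\alpha(t)\le1-dH$.
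\end{proof}

\begin{remark}
After Lemma \ref{euler}, the equation is not used again. Theorem \ref{main}
therefore holds for any process, adapted or not, that is $\gamma$-H\"older
continuous for all $\gamma<H$ and satisfies \eqref{freeze} with $V(X_s)$ replaced
by matrices whose inverses are bounded.
\end{remark}

\end{document}
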